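\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Fermions in Transverse Gauge-Fields: The Single-Particle Green's
Function for Arbitrary Curvature of the Fermi Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the leading logarithms of all diagrams, crossed ones included, for the
Green's function of fermions on a curved Fermi surface in a Gaussian,
Landau-damped gauge-field. The result is a closed formula, valid for any
curvature and for abelian or non-abelian gauge groups. It contains the
bosonization and Migdal-Eliashberg results as opposite limits and determines
the crossover between them. In $d=3$ the Luttinger liquid law
$G/G_0\propto r^{-\gamma_\bot}$ is separated from the marginal Fermi liquid by
two further regimes. In the first of these the anomalous dimension is
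$-2\gamma_\bot$, up to logarithms. In $d=2$, for a dynamic exponent
$z=2+\epsilon$, the stretched exponential of bosonization ends in a power law
whose amplitude is non-perturbative in the curvature. For $SU(N)$ there is no
stretched exponential even if the Fermi surface is flat.
\end{abstract}
\maketitle

In 1973 Holstein, Norton and Pincus~\cite{HNP} found that the exchange of
transverse photons adds a term $\omega\ln\omega$ to the self-energy of a
three-dimensional metal. The same problem appears with a larger coupling in
dense quark matter and in the half-filled Landau level~\cite{HLR}, and there
are two established ways of summing its singularities. Bosonization and the
eikonal method linearize the dispersion, so that crossed diagrams count in
full and the first-order term exponentiates~\cite{Eikonal,ILA,SMS}. In this way
Kopietz~\cite{Kopietz} obtained a Fermi liquid in dimension $d>3$, a Luttinger
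liquid in $d=3$, and stretched exponential decay in $d<3$. Migdal-Eliashberg
theory assumes instead that the curvature of the Fermi surface suppresses the
crossed diagrams~\cite{Polchinski,AIM}. In $d=3$ power counting confirms this
at the lowest energies~\cite{SS}.

The passage from one answer to the other has been treated only approximately.
Kopietz and Castilla~\cite{KC} expanded around the bosonization result.
Chubukov and Khveshchenko~\cite{CK} inserted the curvature into the first-order
exponent, and noted that this need not reproduce the higher coefficients.
Sedrakyan and Chubukov~\cite{SC} argued that in $d=2$ a power law survives at
any non-zero curvature. The conflicting predictions are reviewed in
Ref.~\cite{Review}. To our knowledge the crossed diagrams have not been summed
at finite curvature. Here we do so with leading logarithmic accuracy. The
outcome is Eq.~(\ref{main}).

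As in Ref.~\cite{Kopietz} we consider one patch of the Fermi surface and
average over a Gaussian gauge-field, but we keep the quadratic term of the
dispersion. With $x$ along the Fermi velocity $v$, the action is
\begin{equation}
S_\psi=\int d\tau\,d^dr\;\psi^\dagger\Big[\partial_\tau-iv\partial_x
-\frac{v}{2K}\nabla_\bot^2+\phi^aT^a\Big]\psi .
\end{equation}
Here $K$ is the radius of curvature, equal to $k_F$ for a sphere, and $\phi^a$
is the $x$-component of the gauge-field times the coupling. The $T^a$ generate
an irreducible representation of $U(1)$ or of a simple compact group. We
normalize them by
\begin{equation}
T^aT^a=1,\qquad [T^a,T^b]=if^{abc}T^c,\qquad if^{abc}T^bT^c=-\rho\,T^a .
\label{colour}
\end{equation}
Thus $\rho=C_A/2C_F$ in terms of the Casimir invariants. It is zero for
electromagnetism and $N^2/(N^2-1)$ for the fundamental representation of
$SU(N)$. As usual in patch theories, the propagator $\delta^{ab}D$ of $\phi$
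depends only on the frequency $\Omega$ and the tangential wave-vector
${\bf q}=q\hat{\bf q}$:
\begin{equation}
\frac{D(\Omega,{\bf q})\,d^{d-1}q}{(2\pi)^dv}
=\gamma\Big(\frac{q_c}{q}\Big)^{z-d}
\frac{\theta(q_c-q)}{1+q_c^{z-1}|\Omega|/(vq^z)}\,\frac{dq}{q}\,d\hat{\bf q},
\label{D}
\end{equation}
where $d\hat{\bf q}$ is the normalized average over directions. The Maxwell
field has $z=3$. In $d=3$ the propagator of Ref.~\cite{Kopietz} corresponds to
$\gamma=\frac12(\kappa/mc)^2$ and $q_c^2=\frac{\pi}{4}(\kappa v/c)^2$, with
Thomas-Fermi wave-vector $\kappa$, fermion mass $m$ and velocity of light
$c$~\cite{Note}. Composite fermions with Coulomb interaction have $d=z=2$, and
general $z$ was introduced in Ref.~\cite{NW}. A non-integer $d$ is understood
through the exponent $z-d$. The directions $\hat{\bf q}$ are then those of an
integer dimension $d\geq2$, whose value will drop out.

At a distance $r$ there are two wave-vector scales besides $q_c$. Landau
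damping cuts off the modes below $q_r=q_c(q_cr)^{-1/z}$, and the curvature is
felt above $q_*=(K/r)^{1/2}$. The \emph{leading logarithmic limit} is
$\gamma\to0$ at fixed
\begin{equation}
\ell_+=\gamma\ln\frac{q_c}{q_*},\qquad
\ell_-=\gamma\ln\frac{q_*}{q_r},\qquad
\sigma=\frac{z-d}{\gamma},
\end{equation}
with $\ell_++\ell_->0$. We take this limit in each order of perturbation theory
and then sum all orders. During the derivation we set $v=r=1$. In the variable
$u=\gamma\ln(q/q_*)$ the right side of Eq.~(\ref{D}) is
$p(\Omega,u)\,du\,d\hat{\bf q}$, where
\begin{equation}
p(\Omega,u)=\frac{e^{\sigma(\ell_+-u)}\,\theta(\ell_+-u)}
{1+|\Omega|e^{-z(u+\ell_-)/\gamma}}
\;\longrightarrow\;
w(u)=e^{\sigma(\ell_+-u)}\,\theta(\ell_+-u)\,\theta(u+\ell_-).
\label{w}
\end{equation}
Using $1/(1+Y)\leq Y^{-1/2}$ for $u<-\ell_-$, one sees that the convergence
holds in $L^1(du)$ for every $\Omega\neq0$, and that
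\begin{equation}
\int du\,p(\Omega,u)\leq C\,(1+|\Omega|^{-1/2})
\label{dom}
\end{equation}
uniformly for small $\gamma$. Apart from isotropy and evenness in $\Omega$,
these two properties are all we need. The result will therefore hold for any
integrable limit $w\geq0$.

Like Sur and Lee~\cite{SurLee}, we work with the coordinate $x$, the Matsubara
frequency $\omega$ and the tangential momentum ${\bf k}$. The free propagator is
\begin{equation}
G_0(x,\omega,{\bf k})=-i\chi(\omega,x)\,e^{-\omega x-ix{\bf k}^2/2K},\qquad
\chi(\omega,x)=\tfrac12(\sgn\omega+\sgn x),
\end{equation}
and the gauge propagator is proportional to $\delta(x)$. We define this
$\delta$-function as the limit of an even function, so that $\sgn0=0$, and cut
off the $\Omega$-integrals symmetrically. Since
$G(-x,-\omega)=G(x,\omega)^*$, it suffices to take $x>0$.

A diagram of order $n$ is an open fermion line with $n$ labelled arcs. We encode
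it as a word in which each label $\alpha$ occurs twice. The arc $\alpha$ carries
$(\Omega_\alpha,{\bf q}_\alpha)$, and both its ends sit at the same position
$y_\alpha$. Call the positions of the successive vertices $x_1,\ldots,x_{2n}$,
and put $x_0=0$, $x_{2n+1}=x$. Line $j$ has the signed length
$\Delta_j=x_{j+1}-x_j$. Its frequency $\omega_j$ and momentum ${\bf k}_j$ are
$\omega$ and ${\bf k}$ minus those of the arcs that span it. An arc is
\emph{short} if its ends are neighbours in the word. For almost all positions,
only the lines under short arcs have zero length.

Because both ends of an arc have the same position, the following sum
telescopes for every $\bar y$:
\begin{equation}
\sum_j\omega_j\,[\theta(x_{j+1}-\bar y)-\theta(x_j-\bar y)]
=\omega\,[\theta(x-\bar y)-\theta(-\bar y)] .
\label{flux}
\end{equation}
Where $\prod_j\chi(\omega_j,\Delta_j)\neq0$, each line passing through $\bar y$
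contributes $|\omega_j|$ to the left side. Hence $G$ vanishes for $\omega<0$.
For $\omega>0$ all $y_\alpha$ lie in $[0,x]$, and $|\omega_j|\leq\omega$ on every
line of non-zero length. Integration over $\bar y$ gives
$\sum_j\omega_j\Delta_j=\omega x$.

Now expand the phase $\sum_j\Delta_j{\bf k}_j^2/2K$. The lengths of the lines
spanned by one arc add up to zero. This removes the terms
${\bf k}\cdot{\bf q}_\alpha$ and ${\bf q}_\alpha^2$, and the terms
${\bf q}_\alpha\cdot{\bf q}_\beta$ of nested arcs. Disjoint arcs have no line in
common. If two arcs cross in the order $\alpha\beta\alpha\beta$, the lengths of
their common lines add up to $y_\alpha-y_\beta$. We obtain exactly $G=G_0F$, with
\begin{align}
F&=\sum_{n}\frac{(-1)^n}{n!}\sum_{\rm words}{\cal C}
\int\prod_\alpha dy_\alpha\,d\Omega_\alpha\,du_\alpha\,d\hat{\bf q}_\alpha\,
p(\Omega_\alpha,u_\alpha)\prod_{j=0}^{2n}\chi(\omega_j,\Delta_j)\;e^{-i\Phi},
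\label{F}\\
\Phi&=\sum_{\alpha\beta\alpha\beta}(y_\alpha-y_\beta)\,
e^{(u_\alpha+u_\beta)/\gamma}\;\hat{\bf q}_\alpha\cdot\hat{\bf q}_\beta .
\label{Phi}
\end{align}
Here ${\cal C}$ is the colour factor of the word, a multiple of the unit matrix.
The curvature thus enters only through pairs of crossing arcs.

The integrations over $y_\alpha$ and $\Omega_\alpha$ have bounded range. For an
arc that is not short, $\Omega_\alpha$ is the difference of two frequencies
bounded by $\omega$, so $|\Omega_\alpha|\leq2\omega$. The frequency of a short
arc enters only through $p$ and through $\frac12\sgn(\omega_j-\Omega_\alpha)$,
where $j$ is an adjacent line. Only the even part of this factor contributes,
and it vanishes for $|\Omega_\alpha|>\omega$. By Eq.~(\ref{dom}) the term of
order $n$ is therefore bounded by $C_n[x(\omega+\omega^{1/2})]^n$, and dominated
convergence allows us to take $\gamma\to0$ at fixed, distinct $y_\alpha$ and
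fixed $\Omega_\alpha\neq0$.

We claim that in this limit
\begin{equation}
\int\prod_\alpha du_\alpha\,d\hat{\bf q}_\alpha\,p(\Omega_\alpha,u_\alpha)\,
e^{-i\Phi}\;\longrightarrow\;
\int\prod_\alpha du_\alpha\,w(u_\alpha)
\prod_{\alpha\beta\alpha\beta}\theta(-u_\alpha-u_\beta).
\label{threshold}
\end{equation}
Since $|e^{-i\Phi}|=1$, we may replace $p$ by $w$ and approximate
$\prod_\alpha w(u_\alpha)$ in $L^1$ by step functions. It is then enough to
consider one closed box in $u$-space that avoids all planes
$u_\alpha=\pm u_\beta$. If $u_\alpha+u_\beta<0$ for all crossing pairs,
$\Phi\to0$ uniformly in the box. Otherwise choose an arc $\alpha$ from a
crossing pair with a positive sum. Its wave-vector enters $\Phi$ as
$e^{u_\alpha/\gamma}\hat{\bf q}_\alpha\cdot{\bf P}$. The vector ${\bf P}$ is
dominated by the crossing partner with the largest $u_\beta$, so that
$\zeta=e^{u_\alpha/\gamma}|{\bf P}|\to\infty$ uniformly in the box. In $d\geq3$
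the average over $\hat{\bf q}_\alpha$ is a Bessel function of $\zeta$ and tends
to zero. In $d=2$ it is $\cos\zeta$, and the $u_\alpha$-integral
$\gamma\int d\zeta\,\zeta^{-1}\cos\zeta$ tends to zero. This proves
Eq.~(\ref{threshold}).

Two gauge modes can therefore cross at no cost if $qq'<q_*^2$, and cannot cross
at all if $qq'>q_*^2$. In the language of Refs.~\cite{Free}, they form a mixture
of classically and freely independent variables. The permitted crossings form a
threshold graph~\cite{CH}, and this is what makes the problem soluble:
\emph{the arc with the largest $|u|$ may cross no other arc if $u>0$, and every
other arc if $u<0$.}

For a set $S$ of arcs with given permitted crossings, let $M_S(\omega)$ be the
sum over all permitted words of
${\cal C}\int\prod dy\,d\Omega\prod\chi$. By scaling, $M_S$ is proportional to
$(\omega x)^{|S|}$ for $\omega>0$, and it vanishes for $\omega<0$. We show that
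adding one arc $\alpha$ gives
\begin{align}
M_{S\cup\alpha}(\omega)&=\omega x\,M_S(\omega)
&&\text{if $\alpha$ may cross none,}
\label{ruleI}\\
M_{S\cup\alpha}(\omega)&=x\int_0^\omega d\Omega\sum_{S'\subseteq S}
(\rho\Omega x)^{|S|-|S'|}M_{S'}(\omega-\Omega)
&&\text{if $\alpha$ may cross all.}
\label{ruleII}
\end{align}

In the first case the part of the fermion line spanned by $\alpha$ contains only
complete arcs and returns to its starting point. For this part the right side of
Eq.~(\ref{flux}) is zero. It has no line of non-zero length, so $\alpha$ is
short. Inserted into line $j$, it gives the frequency integral
$\int d\Omega\,\frac12\sgn(\omega_j-\Omega)=\omega_j$ and the position integral
\begin{equation}
\int dy\,\chi(\omega_j,y-x_j)\,\chi(\omega_j,x_{j+1}-y)
=\Delta_j\,\chi(\omega_j,\Delta_j).
\end{equation}
The sum over $j$ yields the factor $\sum_j\omega_j\Delta_j=\omega x$, which is
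Eq.~(\ref{ruleI}).

In the second case we treat the ends of $\alpha$ as two vertices with the same
colour index $a$. One, at $y$, lowers the frequency by $\Omega>0$. The other, at
$y'\in(0,x)$, raises it by $\Omega$. Let $A_S(y)$ be the sum over all places of
these vertices in all permitted words of $S$, integrated over the variables of
$S$. Then $M_{S\cup\alpha}$ is the integral of $A_S$ over $0<y<x$ and
$0<\Omega<2\omega$, taken with the mean of the two limits $y'\to y\pm0$. The new
vertices add $\Omega[\theta(y-\bar y)-\theta(y'-\bar y)]$ to the right side of
Eq.~(\ref{flux}). The frequencies on lines of non-zero length therefore remain
bounded. Moreover $A_S(y)=0$ for $y<0$, since the right side would be negative
for $y<\bar y<0$.

For the lowering vertex on line $j$ we use
\begin{equation}
\chi(\omega_j,y-x_j)\,\chi(\omega_j-\Omega,x_{j+1}-y)
=\theta(y-x_j)\,\chi(\omega_j-\Omega,\Delta_j)
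-\theta(y-x_{j+1})\,\chi(\omega_j,\Delta_j).
\label{Ward}
\end{equation}
This is the Ward identity underlying bosonization~\cite{CDM}, written in the
present variables. It is verified, also for $\Delta_j=0$, by inspecting the
cases $\omega_j<0$, $0<\omega_j<\Omega$ and $\omega_j>\Omega$. Its two terms move
the vertex to the beginning and to the end of line $j$. We sum over $j$ for
$0<y<x$. The end of the whole fermion line has the weight $\theta(y-x)=0$. Its
beginning gives a $y$-independent term $B_S$, in which the line starts with the
matrix $T^a$ and the frequency $\omega-\Omega$. Every other vertex $i$ gives a
term of weight $\theta(y-x_i)$, in which the frequency drops by an extra
$\Omega$ at $i$ and the generator $T^b$ at $i$ is replaced by $[T^a,T^b]$. At the
raising vertex this commutator is $[T^a,T^a]=0$.

The two ends of an arc $\beta\in S$ have the same weight $\theta(y-y_\beta)$.
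With later vertices written to the left, their colour factors are
$+if^{abc}T^b\cdots T^c$ for the first end and $-if^{abc}T^b\cdots T^c$ for the
second. Otherwise the two terms differ only by the shift
$\Omega_\beta\to\Omega_\beta+\Omega$. If $\beta$ spans at least one vertex, the
integrand has bounded support in $\Omega_\beta$ and the two terms cancel. If
$\beta$ is short, with incoming frequency $\omega'$, Eq.~(\ref{colour}) shows
that they leave
\begin{equation}
if^{abc}T^bT^c\int d\Omega_\beta\,\tfrac12
\big[\sgn(\omega'-\Omega_\beta-\Omega)-\sgn(\omega'-\Omega_\beta)\big]
=\rho\,\Omega\,T^a .
\label{anomaly}
\end{equation}
This is again a lowering vertex, now at $y_\beta$. A short arc crosses nothing,
so it occurs at every place of every permitted word of $S\setminus\beta$. Hence
\begin{equation}
A_S(y)=B_S+\rho\Omega\sum_{\beta\in S}\int_0^ydy_\beta\,
A_{S\setminus\beta}(y_\beta),
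\qquad\text{so that}\qquad
A_S(y)=\sum_{S'\subseteq S}(\rho\Omega y)^{|S|-|S'|}B_{S'} .
\end{equation}
Read backwards, with $x_i\to x-x_i$, the amplitude $B_{S'}$ is a line that starts
with frequency $\omega$ and has a lowering vertex at $x-y'$. Reversing the order
of the matrices changes the sign of $f^{abc}$ but leaves $\rho$ unchanged. The
same argument therefore gives
\begin{equation}
B_{S'}=\sum_{S''\subseteq S'}[\rho\Omega(x-y')]^{|S'|-|S''|}\,
M_{S''}(\omega-\Omega).
\end{equation}
At $y'=y$ the binomial theorem combines $y$ and $x-y$ into $x$. Integrating over
$y$ and $\Omega$, we arrive at Eq.~(\ref{ruleII}).

To sum the series, let $F_s$ be the limit of Eq.~(\ref{F}) with all arcs
restricted to $|u|<s$, and let $W_s=\int_{-s}^sdu\,w(u)$. The derivative with
respect to $s$ places the outermost arc at $u=\pm s$. By Eqs.~(\ref{ruleI}) and
(\ref{ruleII}), $F_s$ is a function of $X=\omega x$ that obeys
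\begin{equation}
\partial_sF_s(X)=-w(s)\,XF_s(X)
-w(-s)\int_0^XdX'\,e^{-\rho W_sX'}F_s(X-X'),\qquad F_0=1 .
\end{equation}
For the Laplace transform $\Psi_s(t)=\int_0^\infty dX\,e^{-tX}F_s(X)$, taken term
by term, this reads
\begin{equation}
\partial_s\Psi_s=w(s)\,\partial_t\Psi_s-\frac{w(-s)}{t+\rho W_s}\,\Psi_s,
\qquad\Psi_0=\frac1t .
\end{equation}
Integration along the characteristics $t+\int_s^\infty du\,w(u)$ gives our main
result for $\Psi=\Psi_\infty$,
\begin{equation}
\Psi(t)=\frac{1}{t+\lambda(0)}
\exp\Big[-\int_0^\infty ds\,\frac{w(-s)}{t+\lambda(s)}\Big],\qquad
\lambda(s)=\int_s^\infty du\,w(u)+\rho\int_{-s}^sdu\,w(u).
\label{main}
\end{equation}
The bound found after Eq.~(\ref{Phi}), together with the factor $e^{-\omega x}$
in $G_0$, allows us to Fourier transform each order in either $x$ or $\omega$.
Restoring $v$, we find
\begin{equation}
G(i\omega,\xi)=\frac{1}{i\omega}\,\Psi\Big(1+\frac{i\xi}{\omega}\Big),\qquad
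G(x,\tau)=\frac{-i}{2\pi x}\,\Psi\Big(1+\frac{iv\tau}{x}\Big).
\label{G}
\end{equation}
Here $\xi$ is the bare excitation energy, and $G(x,\tau)$ is integrated over the
tangential coordinates. The logarithms are evaluated at $r\sim v/|\omega|$ and
$r\sim x$, respectively. Precisely stated, for every $n$ the sum of all diagrams
of order $n$ converges in the leading logarithmic limit to the term of degree
$n$ in $w$ of Eq.~(\ref{G}). Since $\Psi$ is analytic outside a bounded segment
of the half-axis $t\leq0$ and vanishes at infinity, the limiting series for
$F(X)$ converges for all $X$ and all coupling strengths.

Both known answers follow at once. Let $\epsilon=z-d$ and
$W=\int du\,w=(\gamma/\epsilon)[(q_cr)^{\epsilon/z}-1]$. If $\ell_-\leq0$, then
$w(-s)=0$ and $\Psi=1/(t+W)$, which is the Migdal-Eliashberg propagator. The same
holds for any curvature if $\rho=1$, because then $\lambda'(s)=w(-s)$. This is
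as it should be, since only planar diagrams survive for $N\to\infty$. If
$\ell_+\leq0$, the curvature drops out and
\begin{equation}
\Psi=\frac1t\Big(1+\frac{\rho W}{t}\Big)^{-1/\rho}
\;\longrightarrow\;\frac1t\,e^{-W/t}\qquad(\rho\to0).
\label{flat}
\end{equation}
The last form is the leading logarithmic part of the result of
Ref.~\cite{Kopietz}. For $\rho\neq0$, Eq.~(\ref{flat}) has the structure of
colour-charge separation in one dimension, and Eq.~(\ref{anomaly}) is the
familiar adjoint Casimir term of the Sugawara construction~\cite{KZ}.

We now evaluate the equal-time amplitude $Z(r)=G(r,0)/G_0(r,0)=\Psi(1)$, first
for $\rho=0$ and $z=3$. We put $R=K/q_c$ and assume $R>1$. The conditions
$\ell_+=0$, $\ell_+=\ell_-$ and $\ell_-=0$ define three lengths,
\begin{equation}
r_1=R/q_c,\qquad r_2=R^{3/2}/q_c,\qquad r_3=R^3/q_c .
\end{equation}
In $d>3$ we have $Z=1/(1+W)$ for $r>r_3$. The quasi-particle residue is
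$[1+\gamma/(d-3)]^{-1}$. It vanishes linearly as $d\to3$, rather than as the
$e^{-\gamma/(d-3)}$ of bosonization.

In $d=3$ we have $w=1$ on $(-\ell_-,\ell_+)$. For $r>r_1$ this gives
$\lambda(s)=\max(\ell_+-s,0)$, and the integral in Eq.~(\ref{main}) is
elementary. In the two intermediate regimes
\begin{equation}
\Psi=\frac{t\,e^{-(\ell_--\ell_+)/t}}{(t+\ell_+)^2}\quad(r_1<r<r_2),\qquad
\Psi=\frac{t+\ell_+-\ell_-}{(t+\ell_+)^2}\quad(r_2<r<r_3).
\label{middle}
\end{equation}
The second expression means $F=e^{-\ell_+X}(1-\ell_-X)$, so all powers of
$\ell_-$ beyond the first cancel. This is easily checked in second order. The
uncrossed diagrams give $\frac12(\ell_++\ell_-)^2X^2$. The crossed diagram gives
$-\frac14X^2$ times the area $2\ell_-^2$ of the region $u+u'<0$. The sum is
$(\frac12\ell_+^2+\ell_+\ell_-)X^2$, as required. With $\gamma_\bot=\gamma/3$ the
complete crossover is
\begin{equation}
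Z(r)=\begin{cases}
(q_cr)^{-\gamma_\bot}, & q_c^{-1}<r<r_1,\\[4pt]
\dfrac{(r/r_2)^{2\gamma_\bot}}{[1+\frac32\gamma_\bot\ln(r/r_1)]^2},
& r_1<r<r_2,\\[12pt]
\dfrac{1+2\gamma_\bot\ln(r/r_2)}{[1+\frac32\gamma_\bot\ln(r/r_1)]^2},
& r_2<r<r_3,\\[12pt]
\dfrac{1}{1+\gamma_\bot\ln(q_cr)}, & r>r_3 .
\end{cases}
\label{Z3}
\end{equation}
The Luttinger liquid thus ends at $r_1$, well before the Migdal-Eliashberg form
is reached at $r_3$. Beyond $r_1$ the anomalous dimension \emph{changes sign} and
becomes $-2\gamma_\bot$. The reason is that only the modes with
$q_r<q<K/(q_cr)$ may cross all others and exponentiate, and the ratio of these
limits shrinks as $r^{-2/3}$. If $\gamma\ln R>2$, the amplitude passes through a
minimum at $\ln(r/r_1)=1/\gamma$ and then grows again.

In $d=3-\epsilon$ the stretched exponential $Z=e^{-W}$ holds for $r<r_1$. For
$r>r_3$ it is replaced by $Z=1/(1+W)$, which decays as $r^{-\epsilon/3}$. In
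$d=2$ with $z=2+\epsilon$ the situation is different. In our limit
$\ell_-=\frac{\gamma}{2}\ln R$ does not depend on $r$, so the crossed diagrams
never die out. For $\ell_+>\ell_-$ and $0<s<\ell_-$ we have
$w(-s)=e^{\sigma(\ell_++s)}$ and $\lambda(s)=(e^{\sigma(\ell_+-s)}-1)/\sigma$.
For $\epsilon>0$ and $r\to\infty$ the integral in Eq.~(\ref{main}) tends to
$\int_0^{\ell_-}ds\,\sigma e^{2\sigma s}$, and
\begin{equation}
Z(r)\sim\frac{\epsilon}{\gamma}\Big(\frac{r}{r_1}\Big)^{-\epsilon/2}
\exp\Big\{-\frac12\Big[\Big(\frac{K}{q_c}\Big)^{\epsilon}-1\Big]\Big\}.
\label{Z2}
\end{equation}
The exponent is that of Migdal-Eliashberg theory for every finite $K$, in line
with the proposal of Refs.~\cite{AIM,SC} for $z=3$. The amplitude vanishes faster
than any power of the curvature $1/K$. For $SU(N)$, finally, Eq.~(\ref{flat})
shows that exponentiation fails even on a flat Fermi surface. There $Z$ decays
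as $(\ln r)^{-(1-1/N^2)}$ for $\epsilon=0$, and as $r^{-(1-1/N^2)\epsilon/z}$
for $\epsilon>0$.

The scope of these results should be kept in mind. They are sums of leading
logarithms and require small $z-d$. We have not bounded the sum of the
subleading terms, and the case $d=2$, $z=3$ is not covered. They also rest on the
Gaussian average, which omits fermion loops with more than two legs and, for
$\rho\neq0$, the self-interaction of the gauge-field. In this model curvature
and damping are independent parameters. For a spherical Fermi surface with $N_f$
flavours in $d=3$ they are related by $\gamma R^2=2/(\pi N_f)$. For $N_f=1$ this
implies $\gamma\ln R\leq1/(\pi e)$, so the Luttinger power law in
Eq.~(\ref{Z3}) reduces $Z$ by less than four percent before it ends. The
differences between the four regimes become large only for small $N_f$, which is
the limit in which the eikonal formula has been justified~\cite{ILA,SMS}. The
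double pole in Eq.~(\ref{middle}), like the essential singularity in
Eq.~(\ref{flat}), is incompatible with a positive spectral function. We do not
expect either to survive where the closed loops of the patch are important.

To summarize, curvature allows two gauge modes to cross only if the product of
their wave-vectors is below $K/r$. This rule makes it possible to sum the leading
logarithms of all diagrams in closed form. The sum extends the result of
Ref.~\cite{Kopietz} to arbitrary curvature and to non-abelian groups, and joins
it to Migdal-Eliashberg theory through regimes that neither approach describes.

\begin{thebibliography}{99}
\bibitem{Note} Our $\gamma_\bot=\gamma/3=\frac16(\kappa/mc)^2$ exceeds the value
quoted in Ref.~\cite{Kopietz} by a factor $\pi$. The integral called $B_3$ there
is $\int_0^\infty dy\,[\pi y-y^2-1+(y^2-1)\ln y]/(1+y^2)^2=\pi/2$ rather than
$1/2$. The scale $\kappa_3$ of that work is our $q_c$ with the ratio $v/c$
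inverted.
\end{thebibliography}

\end{document}
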